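# EXACT ORACLE INEQUALITIES FOR THE PARETO APPROXIMATION OF A TAIL

Claude

*Autonomous unpublished manuscript*

We give an adaptive Pareto fit of the excess distribution whose Kullback–Leibler loss obeys an oracle inequality with leading constant one. The factor $\log n$ of Grama and Spokoiny is replaced by $(1+o(1))\log\log n$, their $\chi^2$ condition is removed, and the remainder is shown to be optimal, including its constant. We also find the exact adaptive minimax constant for estimating the tail index in three standard second-order classes.

## 1. Background and outline of main results

Consider an i.i.d. sample $X_1,\dots,X_n$ from a d.f. $F$ on $[x_0,\infty)$, $x_0\ge0$. For a threshold $t$ put
$$F_t(x)=1-\frac{1-F(tx)}{1-F(t)},\quad x\ge1,\qquad n_t=n(1-F(t)).$$
We wish to approximate the excess d.f. $F_t$ by a Pareto d.f. $P_\theta(x)=1-x^{-1/\theta}$, without knowing from which threshold on this is reasonable. The loss is the Kullback–Leibler divergence $\mathcal K$. Let $\theta_t$ denote the minimizer of $\mathcal K(F_t,P_\theta)$.

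Grama and Spokoiny [9, Theorem 4.10] constructed an adaptive Hill estimator $\theta_n^{GS}$ such that
$$\mathcal K(F_{\tau_n},P_{\theta_n^{GS}})=O_{\mathbf P}\Big(\frac{\log n}{n_{\tau_n}}\Big)\quad\text{if}\quad\chi^2(F_{\tau_n},P_{\theta_{\tau_n}})=O\Big(\frac{\log n}{n_{\tau_n}}\Big)\to0.\tag{1.1}$$
Their critical value depends on the constant in the hypothesis.

Later work has concentrated on the index of regular variation $\gamma$. Carpentier and Kim [3] proved that the adaptive rate in probability is $(n^{-1}\log\log n)^{\rho/(2\rho+1)}$ when the second-order parameter $\rho$ is unknown. Boucheron and Thomas [2] attained this rate with a Hill estimator under a von Mises condition, using a variant of the rule of Drees and Kaufmann [6]. Lederer, Sabourin and Taheri [12] obtained guarantees under regular variation alone, with a larger power of $\log\log n$. In [2, 3] the upper and lower bounds differ by constant factors. Drees [5] studied minimax constants for known $\rho$. To our knowledge, no exact adaptive constant was known for either loss.

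Fix a sequence $\Delta_n\to\infty$ with $\Delta_n=o(n)$. Call $t$ *admissible* if
$$D_n(t):=n_t\inf_\theta\mathcal K(F_t,P_\theta)\le\Delta_n.\tag{1.2}$$
Suppose that there are admissible thresholds $\tau_n$ with $\Delta_n/n_{\tau_n}\to0$. Our estimator $\widehat\theta_n$ satisfies, simultaneously for all $t\ge\tau_n$,
$$\mathcal K(F_t,P_{\widehat\theta_n})\le\inf_\theta\mathcal K(F_t,P_\theta)+(1+o_{\mathbf P}(1))\,\frac{\max\{\Delta_n,\log\log n_t\}}{n_t}\tag{1.3}$$
(Theorem 4.2). Neither a $\chi^2$ bound nor regular variation is assumed. For $\Delta_n=\log\log n$ the remainder is $(1+o_{\mathbf P}(1))\log\log n/n_t$. For $\Delta_n$ of order $\log n$ we recover the bound (1.1).

No estimator can replace $1+o_{\mathbf P}(1)$ in (1.3) by a constant below one, whatever $\Delta_n$ is (Theorem 4.3). The iterated logarithm is unavoidable even if $F$ is held fixed (Theorem 4.5).

For the tail index we construct one estimator that attains the exact adaptive minimax constant in the classes of Carpentier and Kim, of Hall and Welsh [10], and of Boucheron and Thomas (Theorem 5.1). In the last class the optimal relative error is
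$$A^{1/(2\rho+1)}\Big(\frac{(\rho+1)(2\rho+1)}{\rho^2}\,\frac{\log\log n}{n}\Big)^{\rho/(2\rho+1)}.$$

Our bounds are uniform in $F$ but, unlike those in [2, 3, 12], they are asymptotic. We make no claim about moderate sample sizes.

Sections 2 and 3 define $\widehat\theta_n$. Section 4 proves (1.3) and its optimality, and Section 5 treats the tail index. The probability bounds and analytic lemmas are collected in Sections 6 and 7.

## 2. Construction of the estimators

Let $\mathcal F$ be the set of d.f.'s with a strictly positive density $f_F$ on their support $[x_0,\infty)$. Thresholds are positive numbers $t\ge x_0$. Write
$$\mathcal K(\theta',\theta)=\mathcal K(P_{\theta'},P_\theta)=\phi\big(\log(\theta'/\theta)\big),\qquad\phi(y)=e^y-1-y.$$
This function is convex in $\theta'$.

### 2.1. The fitted Pareto index

Put $\alpha_F(x)=(1-F(x))/(xf_F(x))$. The *profile* of $F$ is the function $a(v)=\alpha_F(F^{-1}(1-v/n))$, $0<v<n$. A change of variables gives
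$$\log\frac xt=\int_{n_x}^{n_t}a(v)\frac{dv}v,\qquad x\ge t.\tag{2.1}$$
Conversely, any profile bounded away from $0$ and $\infty$ defines through (2.1) a d.f. in $\mathcal F$ with $x_0=1$.

**Lemma 2.1.** *For all $t$ and $\theta$,*
$$n_t\mathcal K(F_t,P_\theta)=\int_0^{n_t}\mathcal K(a(v),\theta)\,dv.\tag{2.2}$$
*If this is finite, then $\theta_t=n_t^{-1}\int_0^{n_t}a(v)\,dv$ and*
$$\mathcal K(F_t,P_\theta)=\mathcal K(F_t,P_{\theta_t})+\mathcal K(\theta_t,\theta).\tag{2.3}$$

*Proof.* For $x>t$ and $v=n_x$,
$$\log\frac{dF_t}{dP_\theta}\Big(\frac xt\Big)=\log\frac\theta{a(v)}-\log\frac{n_t}v+\frac1\theta\int_v^{n_t}a(s)\frac{ds}s.\tag{2.4}$$
Under $F_t$ the variable $v$ is uniform on $(0,n_t)$. If $\int_0^{n_t}a<\infty$, integration gives (2.2), and the other assertions follow from it. Otherwise both sides of (2.2) are infinite, because $\mathcal K(F_t,P_\theta)\ge(2\theta)^{-1}\int\log x\,dF_t-\log2$ by the entropy inequality. $\square$

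Identity (2.3) is (4.9) in [9]. By (2.2), every threshold above an admissible one is admissible.

### 2.2. Trimmed Hill estimators

Let $X_{n,1}>\dots>X_{n,n}$ be the order statistics. Write $\Delta=\Delta_n$ and $q=\lceil\sqrt\Delta\rceil$. We use the trimmed Hill estimators of Bhattacharya, Kallitsis and Stoev [1],
$$\widehat h_k=\frac1k\sum_{j=q+1}^{q+k}j\log\frac{X_{n,j}}{X_{n,j+1}},\qquad1\le k\le n-q-1.$$
Trimming protects against the few outliers that (1.2) permits.

Put $V_j=n(1-F(X_{n,j}))$. By Rényi's representation, the variables $E_j=j\log(V_{j+1}/V_j)$, $j<n$, are i.i.d. standard exponential. Let $\mu$ be the measure with density $j/v$ on $[V_j,V_{j+1})$, and set
$$W_k=[V_{q+1},V_{q+k+1}),\qquad\bar E_k=\frac1k\sum_{j=q+1}^{q+k}E_j,\qquad a_k=\frac1{\mu(W_k)}\int_{W_k}a\,d\mu.$$
Then $\mu(W_k)=k\bar E_k$, and (2.1) gives
$$\widehat h_k=a_k\bar E_k.\tag{2.5}$$

## 3. Adaptive selection of the location of the tail

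Let
$$z(s)=\max\{\Delta,\log\log(s\vee16)\},\qquad s>0.$$
The function $z$ is nondecreasing, and $z(s)/\sqrt s$ is nonincreasing. An integer $k\in[\Delta,n-q-1]$ is *accepted* if
$$j\,\mathcal K(\widehat h_j,\widehat h_k)\le(1+\Delta^{-1/10})\,z(j)\qquad\text{for all integers }j\in[\Delta,k].\tag{3.1}$$
The integer $\lceil\Delta\rceil$ is always accepted. Let $\widehat k_n$ be the largest accepted integer, and put
$$\widehat\theta_n=\widehat h_{\widehat k_n}.$$
The selected location of the tail is $X_{n,q+\widehat k_n+1}$.

This is a rule of Lepski's type [13]; compare [2, 6]. What matters is that the critical value is the *maximum* of the bias allowance and the noise level. Bounding bias and noise separately would require $(\sqrt\Delta+\sqrt{\log\log j})^2$. However, the bias can be large on only a few scales, and on those scales the noise is small.

## 4. Main results

The d.f. $F=F_n\in\mathcal F$ may depend on $n$, so the results are uniform in $F$. Our only assumption is
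$$D_n(\tau_n)\le\Delta_n,\qquad\Delta_n/n_{\tau_n}\to0.\tag{4.1}$$
The second condition just says that the bound (1.3) tends to zero at $t=\tau_n$. In Sections 4.1 and 4.2 we write
$$m=n_{\tau_n},\qquad k=\lfloor m-3m^{2/3}\rfloor,\qquad\theta=\theta_{\tau_n},\qquad\eta=\Delta^{-1/8}.$$

### 4.1. Stability of the selection rule

**Theorem 4.1.** *Under (4.1), $\mathbf P_F(k\text{ is accepted})\to1$.*

*Proof.* For $U\subset(0,\infty)$ let $\nu(U)=\int_{U\cap(0,m]}\mathcal K(a(v),\theta)\,dv$. The total mass of $\nu$ is at most $\Delta$, by (2.2). Lemma 7.1(a) and the Cauchy–Schwarz inequality give
$$\int_U|a/\theta-1|\,dv\le\sqrt{2|U|\nu(U)}+2\nu(U),\qquad U\subset(0,m].\tag{4.2}$$

Call an integer $j\in[\Delta,k]$ *exceptional* if
$$j<\Delta/\eta^2,\quad\text{or}\quad j>\eta^2k,\quad\text{or}\quad\nu\big((\eta^2j,2j]\big)>\eta^2\Delta.$$
The exceptional set is deterministic and contains $k$. Each point lies in $O(\log\Delta)$ of the intervals $(\eta^22^i,2^{i+2}]$. Hence the exceptional set meets only $O(\eta^{-2}\log\Delta)$ of the dyadic intervals $[2^i,2^{i+1})$.

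Let $\Omega_n$ be the event on which

- (i) $|V_j-j|\le j^{2/3}$ for $q\le j\le n$;
- (ii) $j\mathcal K(\bar E_j,1)\le z(j)+3\log z(j)$ for all $j$;
- (iii) $j\mathcal K(\bar E_j,1)\le3\log\Delta$ for all exceptional $j$.

Then $\mathbf P(\Omega_n)\to1$. For (i), use Proposition 6.1(a). For (ii), apply Proposition 6.1(b) with $x=r+3\log r$ to the integers $j$ with $r\le z(j)<r+1$. They satisfy $\log j\le e^{r+1}$, so the failure probability is $O(r^{-2})$, and we sum over integers $r\ge\lfloor\Delta\rfloor$. For (iii), apply the same proposition to each of the dyadic intervals above.

We work on $\Omega_n$, with $n$ large and $\Delta\le j\le k$. By (i),
$$W_j\subset(0,2j]\cap(0,m],\qquad\frac{d\mu}{dv}=1+O(\eta)\text{ on }W_j,\qquad\mu(W_j)=(1+O(\eta))j.\tag{4.3}$$
By (iii),
$$|\log\bar E_j|\le\eta\sqrt{\Delta/j}\qquad\text{for exceptional }j.\tag{4.4}$$

Suppose first that $j$ is exceptional. The number $a_k$ minimizes $\int_{W_k}\mathcal K(a,\cdot)\,d\mu$. Hence, by Jensen's inequality,
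$$\mu(W_j)\mathcal K(a_j,a_k)\le\int_{W_j}\mathcal K(a,a_k)\,d\mu\le\int_{W_k}\mathcal K(a,\theta)\,d\mu\le(1+O(\eta))\Delta.$$
Apply Lemma 7.1(b) with $y=\log(a_j/a_k)$ and $w=\log(\bar E_j/\bar E_k)$. By (2.5) and (4.4),
$$j\mathcal K(\widehat h_j,\widehat h_k)\le(1+O(\eta))\Delta.$$

Suppose now that $j$ is not exceptional. Then $\Delta\le\eta\sqrt{j\Delta}$, and (4.2), applied to $(0,\eta^2j]$ and to $(\eta^2j,2j]$, gives
$$\int_0^{2j}|a/\theta-1|\,dv=O(\eta\sqrt{j\Delta}).$$
Thus $a_j/\theta-1=O(\eta\sqrt{\Delta/j})$. Applied to $(0,m]$, (4.2) gives $a_k/\theta-1=O(\sqrt{\Delta/k})=O(\eta\sqrt{\Delta/j})$. Together with (4.4), this shows that
$$w=\log\frac{a_j}{a_k\bar E_k}=O(\eta\sqrt{\Delta/j}).$$
Lemma 7.1(b) with $y=\log\bar E_j$, and (ii), now yield
$$j\mathcal K(\widehat h_j,\widehat h_k)\le(1+O(\eta))z(j).$$
Since $\eta=o(\Delta^{-1/10})$, (3.1) holds in both cases. $\square$

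### 4.2. The oracle inequality

**Theorem 4.2.** *Under (4.1), for every $\varepsilon>0$, with probability tending to one,*
$$\mathcal K(F_t,P_{\widehat\theta_n})\le\inf_{\theta'>0}\mathcal K(F_t,P_{\theta'})+(1+\varepsilon)\frac{z(n_t)}{n_t}\qquad\text{for all }t\ge\tau_n.$$

*Proof.* By (2.3), we have to bound $s\mathcal K(\theta_t,\widehat\theta_n)$, where $s=n_t\le m$. We work on $\Omega_n$ and fix $\beta\in(0,1)$. All estimates below are uniform in $t$.

Let $s\ge\beta m$ and $j=\min\{\lfloor s\rfloor,k\}$. Then $j\sim s$, and $j$ is exceptional for large $n$. Put $g=a/\theta-1$. The symmetric difference of $W_j$ and $(0,s]$ has length $o(m)$, and $\Delta=o(m)$. So (4.2) and (4.3) give
$$\int_0^m|g|\,dv=O(\sqrt{m\Delta}),\qquad\int_{W_j}g\,d\mu-\int_0^sg\,dv=o(\sqrt{m\Delta}).$$
The last two integrals equal $\mu(W_j)(a_j/\theta-1)$ and $s(\theta_t/\theta-1)$. Using also (4.4), we obtain
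$$\log(\theta_t/\widehat h_j)=o(\sqrt{\Delta/m}).$$
On $\Omega_n$ we have $\widehat k_n\ge k\ge j$, so (3.1) gives $j\mathcal K(\widehat h_j,\widehat\theta_n)\le(1+o(1))z(s)$. By Lemma 7.1(b),
$$s\mathcal K(\theta_t,\widehat\theta_n)\le(1+o(1))z(s).\tag{4.5}$$

Let $s<\beta m$. Jensen's inequality gives $s\mathcal K(\theta_t,\theta)\le\Delta\le z(s)$. By (4.5) at $t=\tau_n$, we have $\mathcal K(\theta,\widehat\theta_n)\le2z(m)/m\to0$. Moreover, $sz(m)/m\le\sqrt\beta\,z(s)$. By Lemma 7.1(b),
$$s\mathcal K(\theta_t,\widehat\theta_n)\le(1+o(1))\big(1+(4\beta)^{1/4}\big)^2z(s).$$
It remains to choose $\beta$ small. $\square$

To compare with (1.1), suppose that $\chi^2(F_{\tau_n},P_{\theta_{\tau_n}})\le\lambda\log n/n_{\tau_n}\to0$. Since $\mathcal K\le\chi^2$, Theorem 4.2 with $\Delta_n=\lambda\log n$ bounds the loss by $(2\lambda+o_{\mathbf P}(1))\log n/n_{\tau_n}$.

### 4.3. Optimality

The next theorem shows that the remainder is exact for every $\Delta_n$ and on every scale $M_n$ of the number of exceedances.

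**Theorem 4.3.** *Let $M_n\le n$, $M_n/\Delta_n\to\infty$ and $0<\varepsilon<1$. For any estimators $\widetilde\theta_n$ there are $F_n\in\mathcal F$ and $\tau_n$ satisfying (4.1), with $n_{\tau_n}\le M_n$, such that*
$$\mathbf P_{F_n}\Big(\sup_{t\ge\tau_n}n_t\mathcal K(\theta_t,\widetilde\theta_n)\ge(1-\varepsilon)z(M_n)\Big)\to1.$$

*Proof.* Put $\ell=\log\log M_n$. We treat two kinds of $n$ separately.

*Case 1: $\Delta_n\le\ell$.* As in [3], we use logarithmically many change-point alternatives. Let $k_i=(11/\varepsilon)^{2i}\sqrt{M_n}$, $1\le i\le N$, where $N$ is the largest index with $k_N\le M_n^{3/4}$. Then $\log N\sim\ell$. Define $d_i>0$ by $k_id_i^2/2=(1-\varepsilon/2)\ell$, and let $F^i$ have profile $1+d_i\mathbf 1_{(0,k_i]}$.

For large $n$, on the event
$$\mathcal A_i=\{k_i\mathcal K(1+d_i,\widetilde\theta_n)\le(1-\varepsilon)\ell\}$$
we have $\varepsilon d_i/5\le\widetilde\theta_n-1\le2d_i$. Since $d_{i+1}=\varepsilon d_i/11$, these events are disjoint. By Proposition 6.3, $\min_i\mathbf P_{F^i}(\mathcal A_i)\to0$. Take for $F_n$ a minimizing $F^i$, and choose $\tau_n$ with $n_{\tau_n}=k_i$. The excess d.f. over $\tau_n$ is then exactly $P_{1+d_i}$.

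*Case 2: $\Delta_n>\ell$.* Put $k=\sqrt{M_n\Delta_n}$, and define $d>0$ by $k\mathcal K(1+d,1)=\Delta_n$. Thus $d\sim\sqrt{2\Delta_n/k}\to0$. Let $F_n$ have profile $1+d\mathbf 1_{(0,k]}$, and choose $\tau_n<t_n$ with $n_{\tau_n}=M_n$ and $n_{t_n}=k$. By (2.2), $\tau_n$ is admissible, and $\theta_{\tau_n}=1+o(d)$.

If $M_n\mathcal K(\theta_{\tau_n},\widetilde\theta_n)\le2\Delta_n$, then $\widetilde\theta_n=1+o(d)$, and hence $k\mathcal K(\theta_{t_n},\widetilde\theta_n)=(1+o(1))\Delta_n$. So for large $n$ the required inequality holds for every sample. $\square$

**Remark 4.4.** In Case 2, $D_n(t_n)=0$. Therefore no estimator satisfies Theorem 4.2 for two allowances $\Delta_n,\Delta_n'$ with $\max\{\Delta_n',\log\log n\}\le\Delta_n/2$. The dependence of the procedure on the allowance, present also in [9], cannot be removed.

The bound (1.1) concerns a fixed d.f. This does not make adaptation cheaper.

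**Theorem 4.5.** *Let $0<\varepsilon<1$. For any estimators $\widetilde\theta_n$ there is one $F\in\mathcal F$, with $\alpha_F(x)\to\gamma\in(0,\infty)$ as $x\to\infty$, and there are thresholds $\tau_n$ such that, along a subsequence, $n_{\tau_n}\ge\sqrt n$, $D_n(\tau_n)\to0$ and*
$$\mathbf P_F\big(n_{\tau_n}\mathcal K(\theta_{\tau_n},\widetilde\theta_n)\ge(1-\varepsilon)\log\log n\big)\to1.$$

*Proof.* Start from $F^{(0)}=P_1$ and $\gamma_0=t_0=1$. Suppose that $\alpha_{F^{(l-1)}}=\gamma_{l-1}$ above $t_{l-1}$. Apply Case 1 with $M_n=n$ and with $\varepsilon/2$ in place of $\varepsilon$, multiplying all profiles by that of $F^{(l-1)}$; Proposition 6.3 allows this. We obtain an arbitrarily large sample size $n(l)$, a threshold $t_l>t_{l-1}+1$ and a d.f. $F^{(l)}$ with the following properties:

- $F^{(l)}=F^{(l-1)}$ below $t_l$, and $n(l)^{-1/2}\le1-F^{(l)}(t_l)\le n(l)^{-1/4}$;
- above $t_l$, $\alpha_{F^{(l)}}$ equals a constant $\gamma_l$ with $1<\gamma_l/\gamma_{l-1}\le1+2^{-l}$;
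- for $n=n(l)$, we have $n_{t_l}\mathcal K(\gamma_l,\widetilde\theta_n)\ge(1-\varepsilon/2)\log\log n$ with $\mathbf P_{F^{(l)}}$-probability at least $1-1/l$.

Choose $n(l+1)\ge n(l)^8$ and let $F=\lim F^{(l)}$. For $n=n(l)$, the d.f.'s $F$ and $F^{(l)}$ differ only on a set of probability at most $n^{-2}$. So the laws of the two samples are within $1/n$ in total variation, and (2.2) gives $n_{t_l}\mathcal K(F_{t_l},P_{\gamma_l})=O(1/n)$. By (2.3), both $D_n(t_l)$ and $n_{t_l}\mathcal K(\theta_{t_l},\gamma_l)$ tend to zero. Lemma 7.1(b) now allows us to replace $\gamma_l$ by $\theta_{t_l}$. Take $\tau_{n(l)}=t_l$. $\square$

## 5. Computation of the exact rates of convergence

### 5.1. Three second-order classes

Let $\rho,A>0$. A d.f. $F\in\mathcal F$ belongs to $\mathcal S(\rho,A)$, $\mathcal H(\rho,A)$ or $\mathcal V(\rho,A)$ if, for some $\gamma,c>0$ and with $p(x)=cx^{-1/\gamma}$, the corresponding bound holds a.e. on its support:
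$$\mathcal S:\ \Big|\frac{1-F}{p}-1\Big|\le Ap^\rho,\qquad\mathcal H:\ \Big|\frac{f_F}{|p'|}-1\Big|\le Ap^\rho,\qquad\mathcal V:\ \Big|\frac{\alpha_F}\gamma-1\Big|\le A(1-F)^\rho.$$
Up to the normalization of $A$, these are the conditions of [3], [10] and [2], respectively.

With each $\mathcal C\in\{\mathcal S,\mathcal H,\mathcal V\}$ we associate the set $\mathcal R$ of continuous functions $R$ on $(0,\infty)$ with $R(0+)=0$ and
$$\mathcal S:\ |R(s)|\le s^\rho,\qquad\mathcal H:\ |(sR(s))'|\le s^\rho,\qquad\mathcal V:\ |sR'(s)|\le s^\rho.$$
Whenever $R'$ appears, $R$ is assumed locally absolutely continuous. Put
$$J=J_{\mathcal C}(\rho)=\min_{R\in\mathcal R}\int_0^\infty(1+sR'(s))^2ds.$$
Lemma 7.2 solves all three problems. In particular,
$$J_{\mathcal V}=\frac{2\rho^2}{(\rho+1)(2\rho+1)},\qquad J_{\mathcal H}=\min_\lambda\int_0^\infty(|\log s-\lambda|-s^\rho)_+^2ds.$$
With $L=\log\log n$, the exact rate will be
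$$r_n=A^{1/(2\rho+1)}\Big(\frac{2L}{nJ}\Big)^{\rho/(2\rho+1)}.$$
The link between sharp adaptation and extremal problems of this kind is known from Gaussian models, where the price for moment losses is $\log n$; see [4, 11, 14].

### 5.2. The estimator

Choose integers $B=B_n\to\infty$ with $B=o(\log L)$. Put $Q=B^2$, $j_b=\lfloor e^{b/B}\rfloor$ and
$$Y_b=B\log\frac{X_{n,j_b}}{X_{n,j_{b+1}}},\qquad T_b(\theta)=\Big\{\sum_{b-Q<i\le b}\frac{j_i}B\Big(\frac{Y_i}\theta-1\Big)^2\Big\}^{1/2}.$$
The *tested* indices are those with $j_b\ge\log^3n$ and $j_{b+1}\le n$. Let $\widehat b$ be the largest tested index for which some $\theta>0$ satisfies
$$T_b(\theta)\le\sqrt{2L}+2\qquad\text{for all tested }b\le\widehat b.\tag{5.1}$$
For large $n$ these $\theta$ form a compact interval; let $\check\theta$ be its left endpoint. Define
$$\widehat\gamma_n=\operatorname{median}\{\check\theta,\ Y_{\widehat b-Q},\ Y_{\widehat b-2Q}\},$$
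and $\widehat\gamma_n=1$ if $\widehat b$ does not exist.

Condition (5.1) intersects confidence intervals, as in [8]. Stepping back from a detected lack of fit is an idea used in [6, 9]. The median is taken because each candidate fails for its own range of $\widehat b$, and the three ranges are disjoint.

**Theorem 5.1.** *Let $\mathcal C\in\{\mathcal S,\mathcal H,\mathcal V\}$ and $0<\varepsilon<1$.*

(a) *For every compact $\Gamma\subset(0,\infty)^2$,*
$$\sup_{(\rho,A)\in\Gamma}\ \sup_{F\in\mathcal C(\rho,A)}\mathbf P_F\big(|\widehat\gamma_n/\gamma-1|>(1+\varepsilon)r_n\big)\to0.$$

(b) *For all $A>0$, all $0<\rho_1<\rho_2$ and any estimators $\widetilde\gamma_n$,*
$$\sup_{\rho\in[\rho_1,\rho_2]}\ \sup_{F\in\mathcal C(\rho,A)}\mathbf P_F\big(|\widetilde\gamma_n/\gamma-1|>(1-\varepsilon)r_n\big)\to1.$$

In both parts write $r=r_n$, and define $\delta$ and $k$ by $r=A\delta^\rho$ and $k=n\delta$. Then
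$$kr^2J=2L,\tag{5.2}$$
and both $k$ and $1/\delta$ grow polynomially in $n$. Define $R_F$ by
$$\log F^{-1}(1-u)=\gamma\{\log c-\log u+R_F(u)\}.\tag{5.3}$$
In the class $\mathcal V$, the constant $c$ is chosen so that $R_F(0+)=0$. The objects $\psi$, $\varphi$, $R^*$ and $I$ are those of Lemma 7.2.

*Proof of (a).* All estimates are uniform over the classes considered. Put $s_b=j_b/k$, $b_*=\lfloor B\log k\rfloor$ and $b'=b_*+\lfloor Q/3\rfloor$. Note that $e^B=L^{o(1)}$. By (5.3),
$$\frac{Y_b}\gamma-1=\sqrt{\frac B{j_b}}\,\xi_b+B\Big\{R_F\Big(\frac{V_{j_b}}n\Big)-R_F\Big(\frac{V_{j_{b+1}}}n\Big)\Big\},\tag{5.4}$$
where
$$\xi_b=\sqrt{\frac{j_b}B}\Big(B\sum_{j_b\le i<j_{b+1}}\frac{E_i}i-1\Big).$$
We work on the event where

- $|V_j-j|\le j^{2/3}$ for $j\ge\log^2n$;
- $\sum_{b-Q<i\le b}\xi_i^2\le(\sqrt{2L}+1)^2$ for all tested $b$;
- $|\xi_b|\le\log L$ whenever $L^{-3}\le s_b\le L$.

Its probability tends to one by Propositions 6.1(a) and 6.2, and by Chebyshev's inequality for the $O(B\log L)$ indices in the third condition. By Lemma 7.3(a), the last term in (5.4) is $O(Brs_b^\rho)$ when $j_b\ge\log^2n$ and $s_b\le L$.

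*Step 1: $\widehat b\ge b_*-Q$.* Let $b\le b_*-Q$ be tested, so that $s_b\le e^{-B}$. By (5.2), the last term in (5.4) contributes $O(B^{3/2}\sqrt{Ls_b})$ to $T_b(\gamma)$. If $s_b\le L^{-2}$, it follows that $T_b(\gamma)\le\sqrt{2L}+1+o(1)$. Otherwise
$$T_b(\gamma)\le B\log L+O(B^{3/2}e^{-B/2}\sqrt L)=o(\sqrt L).$$
So $\gamma$ passes all these tests.

*Step 2: if $\widehat b\ge b'$, then $|\check\theta/\gamma-1|\le(1+o(1))r$.* The sums in this step run over $b'-Q<b\le b'$. The points $s_b$ form a grid of logarithmic mesh $(1+o(1))/B$, extending from $e^{-2B/3+o(1)}$ to $e^{B/3+o(1)}$. Hence
$$\sum\frac{\varphi(s_b)}B=I+o(1),\qquad\sum\frac{\varphi(s_b)^2}{Bs_b}=J+o(1).$$
The Cauchy–Schwarz inequality, (5.1) and (5.2) give
$$\Big|\sum\frac{\varphi(s_b)}B\Big(\frac{Y_b}{\check\theta}-1\Big)\Big|\le(1+o(1))\sqrt{\frac{2LJ}k}=(J+o(1))r.\tag{5.5}$$

Now take the same sum with $\gamma$ in place of $\check\theta$, and use (5.4). The variables $\xi_b$ contribute $O(B\log L/\sqrt k)=o(r)$. Let $R$ be given by Lemma 7.3(a), and put $R_\delta(s)=\delta^{-\rho}R(\delta s)$, which again belongs to $\mathcal R$. After summation by parts, the remaining contribution is
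$$r\Big\{\sum R_\delta(V_{j_b}/k)\big(\varphi(s_b)-\varphi(s_{b-1})\big)+o(1)\Big\},$$
where $V_{j_b}/k=(1+o(1))s_b$.

For $\mathcal S$, the last sum is at most $\int s^\rho|d\varphi|+o(1)$ in absolute value. For $\mathcal H$ and $\mathcal V$ we have $|sR_\delta'|\le2s^\rho$, so the functions $R_\delta$ are equicontinuous on bounded intervals, and the sum equals $\int R_\delta\,d\varphi+o(1)$. In all cases Lemma 7.2 gives
$$\Big|\sum\frac{\varphi(s_b)}B\Big(\frac{Y_b}\gamma-1\Big)\Big|\le(I-J+o(1))r.\tag{5.6}$$

Put $\bar Y=\sum\varphi(s_b)Y_b/\sum\varphi(s_b)$. By (5.5) and (5.6),
$$|\bar Y/\check\theta-1|\le(J/I+o(1))r,\qquad|\bar Y/\gamma-1|\le(1-J/I+o(1))r,$$
and the claim follows.

*Step 3: the median.* Call a number *good* if its relative distance from $\gamma$ is at most $(1+o(1))r$. If $b'\le b\le\widehat b$, then (5.1) gives
$$|Y_b/\check\theta-1|=O(\sqrt Be^{-B/6}r)=o(r),$$
so $Y_b$ is good by Step 2. If $b_*-3Q\le b\le b_*-Q/3$, then (5.4) gives
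$$|Y_b/\gamma-1|=O\big(\sqrt Be^{3B/2}L^{-1/2}\log L+Be^{-\rho B/3}\big)\,r=o(r),$$
so again $Y_b$ is good.

If $\widehat b<b'$, then by Step 1 both $\widehat b-Q$ and $\widehat b-2Q$ lie in the second range. If $\widehat b\ge b'$, then $\check\theta$ is good, and at most one of these two indices lies in the gap $(b_*-Q/3,b')$. In either case two of the three candidates are good, and therefore so is their median. $\square$

*Proof of (b).* The function $\rho\mapsto\log r_n$ is continuous and equals $-\frac\rho{2\rho+1}\log(n/L)+O(1)$. So we can choose $N\asymp\log n$ values of $\rho$ in $[\rho_1,\rho_2]$ whose rates satisfy $r^{(i+1)}=\varepsilon r^{(i)}/10$. Index the associated objects by $i$, and put
$$d_i=(1-\varepsilon/2)r^{(i)},\qquad\gamma_i=\frac1{1+d_i}.$$
Define $F^i$ by (5.3) with index $\gamma_i$ and $R_{F^i}(u)=d_iR_i^*(u/\delta_i)$, choosing $c$ so that $x_0=1$. For large $n$, $F^i$ lies in the $i$th class by Lemma 7.3(b). Its profile is
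$$\gamma_i\big(1-uR_{F^i}'(u)\big)\big|_{u=v/n}=1-\gamma_id_i\psi_i(v/k_i).$$
By (5.2), $\frac12k_i(\gamma_id_i)^2J_i\le(1-\varepsilon/2)^2L$, while $\log N\sim L$.

On the event $\mathcal A_i=\{|\widetilde\gamma_n/\gamma_i-1|\le(1-\varepsilon)r^{(i)}\}$ we have $\varepsilon r^{(i)}/3\le1-\widetilde\gamma_n\le2r^{(i)}$. These events are therefore disjoint, and Proposition 6.3 applies. $\square$

## 6. Proofs of the exponential bounds

**Proposition 6.1.** (a) *If $q_n\to\infty$, then with probability tending to one, $|V_j-j|\le j^{2/3}$ for $q_n\le j\le n$.*

(b) *For $1\le j_1\le j_2$ and $x\ge1$,*
$$\mathbf P\Big(\max_{j_1\le j\le j_2}j\mathcal K(\bar E_j,1)>x\Big)\le2\Big(1+2x\log\frac{j_2}{j_1}\Big)e^{1-x}.$$

*Proof.* (a) The number of $V_i$ below $v\le n$ is binomial with mean $v$. Chernoff's bound gives $\mathbf P(|V_j-j|>j^{2/3})\le2\exp(-c_0j^{1/3})$ with an absolute constant $c_0>0$. Sum over $j\ge q_n$.

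(b) We use the peeling argument of [7]. Cover $[j_1,j_2]$ by at most $1+2x\log(j_2/j_1)$ intervals $[l,l']$ with $l'=l(1+1/x)$. Let $\lambda_-<1<\lambda_+$ solve $\mathcal K(\lambda,1)=x/l'$. If $j\mathcal K(\bar E_j,1)>x$ for some $j\in[l,l']$, then $\bar E_j\notin[\lambda_-,\lambda_+]$. For one of $\lambda=\lambda_\pm$ it follows that
$$j\{(1-1/\lambda)\bar E_j-\log\lambda\}\ge j\mathcal K(\lambda,1)\ge x-1.$$
The exponential of the left-hand side is a positive martingale of mean one. Apply the maximal inequality. $\square$

**Proposition 6.2.** *In the setting of Section 5.2, $\mathbf E\xi_i^2=1+o(1)$ uniformly over $j_i\ge\log^2n$. With probability tending to one, $\sum_{b-Q<i\le b}\xi_i^2\le(\sqrt{2L}+1)^2$ for all tested $b$.*

*Proof.* All indices involved have $j_i\ge\log^2n$. Put $\beta=\sqrt B/\log n$. Since $\sum_{j_i\le l<j_{i+1}}1/l=1/B+O(1/j_i)$, we have $\mathbf E\xi_i=O(\beta)$ and $\operatorname{Var}\xi_i=1+o(1)$. More precisely, $\operatorname{Var}\xi_i\le1+O(\beta^2)$.

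Let $\xi\in\mathbb R^Q$ be the vector belonging to one tested $b$. For a unit vector $e$ we can write
$$\langle e,\xi-\mathbf E\xi\rangle=\sum c_l(E_l-1),\qquad|c_l|\le\beta,\qquad\sum c_l^2\le1+O(\beta^2).$$
At $y=\sqrt{2L}+1/2$, the logarithm of its moment generating function is at most
$$\frac{y^2\sum c_l^2}{2(1-y\beta)}\le\frac{y^2}2+o(1).$$
So it exceeds $y$ with probability at most $2e^{-y^2/2}\le2e^{-\sqrt{L/2}}/\log n$.

Take a union bound over a $1/L$-net of the unit sphere, of size at most $(3L)^Q$, and over the $O(B\log n)$ tested indices. The total probability is $O(B(3L)^Qe^{-\sqrt{L/2}})\to0$. Outside this event,
$$\|\xi\|\le\frac y{1-1/L}+O(B\beta)\le\sqrt{2L}+1.\qquad\square$$

**Proposition 6.3.** *Fix $M\ge1$ and $\varepsilon\in(0,1)$, and let $N=N_n\to\infty$. Let $F^0,\dots,F^N\in\mathcal F$ have $x_0=1$ and profiles*
$$a^i(v)=a^0(v)\{1+d_i\psi_i(v/k_i)\},\qquad1\le i\le N,$$
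*where $a^0$ is constant on $(0,Mk_i]$ and $Mk_i\le n$. Suppose that $|\psi_i|\le M\mathbf 1_{(0,M]}$, $\int\psi_i^2\ge1/M$, $\max_i|d_i|\to0$ and*
$$\tfrac12k_id_i^2\int\psi_i^2\le(1-\varepsilon)\log N.$$
*Then $\min_i\mathbf P_{F^i}(\mathcal A_i)\to0$ for any disjoint events $\mathcal A_1,\dots,\mathcal A_N$.*

*Proof.* Choose $i$ with $\mathbf P_{F^0}(\mathcal A_i)\le1/N$. Let $\Lambda$ be the log-likelihood ratio of the sample for $F^i$ against $F^0$. By (2.4), an observation $x$ with $v=n(1-F^i(x))$ contributes
$$-\log\big(1+d_i\psi_i(v/k_i)\big)+d_i\int_v^n\psi_i(s/k_i)\frac{ds}s.$$
This vanishes for $v>Mk_i$, and is $O\big(|d_i|(1+\log(Mk_i/v))\big)$ otherwise. Hence, under $F^i$, the variance of $\Lambda$ is $O(k_id_i^2)=O(\log N)$. By (2.2), its mean is at most $(1-\varepsilon+o(1))\log N$. Therefore
$$\mathbf P_{F^i}(\mathcal A_i)\le N^{1-\varepsilon/2}\mathbf P_{F^0}(\mathcal A_i)+\mathbf P_{F^i}\big(\Lambda>(1-\varepsilon/2)\log N\big)\le N^{-\varepsilon/2}+O(1/\log N).\qquad\square$$

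## 7. Auxiliary statements

**Lemma 7.1.** (a) *For $x>0$, $|x-1|\le\sqrt{2\mathcal K(x,1)}+2\mathcal K(x,1)$.*

(b) *There is an absolute constant $C$ such that, for $y\in\mathbb R$ and $|w|\le1$,*
$$\sqrt{\phi(y+w)}\le(1+C|w|)\big(\sqrt{\phi(y)}+\sqrt{\phi(w)}\big).$$

*Proof.* Part (a) follows from $\mathcal K(x,1)\ge(x-1)^2/(2+2|x-1|)$. For (b), use the identity
$$\phi(y+w)=e^w\phi(y)+(e^w-1)y+\phi(w).$$
The inequality $\phi(y)\ge y^2/(2+|y|)$ gives $|y|\le\sqrt{2\phi(y)}+\phi(y)$. Also $|e^w-1|\le(1+O(|w|))\sqrt{2\phi(w)}=O(|w|)$. Substituting these bounds proves (b). $\square$

**Lemma 7.2.** *For each class and each $\rho$ there is $R^*\in\mathcal R$ with the following properties. Put $\psi=1+sR^{*\prime}$, $\varphi=s\psi$ and $I=\int\psi$. Then $\varphi$ is Lipschitz with bounded support, $\psi-1=O(s^\rho)$, $J=\int\psi^2$, and*
$$\Big|\int R\,d\varphi\Big|\le\int R^*d\varphi=I-J\qquad\text{for all }R\in\mathcal R.\tag{7.1}$$
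*For $\mathcal S$, also $I-J=\int s^\rho|d\varphi|$. The bounds on $\varphi$ and $\psi$ are locally uniform in $\rho$, and $J$ is positive and continuous in $\rho$.*

*Proof.* It suffices to construct $R^*$ with the stated regularity and with the inequality in (7.1). Indeed, integration by parts gives $\int R^*d\varphi=I-\int\psi^2$. For any competitor $R$ it then gives
$$\int\psi\,(1+sR')=I-\int R\,d\varphi\ge\int\psi^2,$$
so $R^*$ is the minimizer by the Cauchy–Schwarz inequality.

*Class $\mathcal V$.* Take $sR^{*\prime}=-\min(s^\rho,1)$, so that $\psi=(1-s^\rho)_+$. Then
$$\Big|\int R\,d\varphi\Big|=\Big|\int\psi\,sR'\Big|\le\int\psi s^\rho,$$
with equality at $R^*$.

*Class $\mathcal H$.* Put
$$\kappa(s)=\operatorname{sign}(\log s-\lambda)\,(|\log s-\lambda|-s^\rho)_+.$$
The integral $\int\kappa$ decreases strictly and continuously from $+\infty$ to $-\infty$ as $\lambda$ increases. Choose $\lambda$ with $\int\kappa=0$; this value minimizes $\int\kappa^2$.

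Define $R^*$ by $(sR^*)'=\kappa-\log s+\lambda$. The right-hand side is bounded by $s^\rho$ in absolute value, and equals $-s^\rho\operatorname{sign}\kappa$ where $\kappa\ne0$. With $\bar\kappa(s)=s^{-1}\int_0^s\kappa$, we find $\psi=\kappa-\bar\kappa$ and $d\varphi=s\,d\kappa$. Since $\int\kappa=0$, $\varphi$ has bounded support. Moreover,
$$\Big|\int R\,d\varphi\Big|=\Big|\int(sR)'\kappa\Big|\le\int s^\rho|\kappa|,$$
with equality at $R^*$. Finally, $\psi^2=\kappa^2-(s\bar\kappa^2)'$, so $J=\int\kappa^2$.

*Class $\mathcal S$.* Put $g_\pm(s)=s\pm\rho s^{1+\rho}$. For $0<\lambda\le\max g_-$, let $s_1$ solve $g_+=\lambda$, and let $s_2$ be the larger root of $g_-=\lambda$. Define
$$\varphi=\min(g_+,\lambda)\text{ on }[0,s_2],\qquad\varphi=\max(g_-,0)\text{ on }[s_2,\infty),$$
and $R^*(s)=\int_0^s(\varphi(v)-v)v^{-2}dv$. Then
$$R^*(s)\mp s^\rho=\int_0^s\big(\varphi(v)-g_\pm(v)\big)v^{-2}dv.\tag{7.2}$$
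The quantity
$$R^*(s_2)+s_2^\rho=(1+\rho)(s_1^\rho+s_2^\rho)-\log(s_2/s_1)$$
has derivative $1/s_1-1/s_2>0$ in $\lambda$. It tends to $-\infty$ as $\lambda\to0$, and by (7.2) it is positive at $\lambda=\max g_-$. Choose $\lambda$ so that it vanishes.

Since $\varphi\le g_+$, (7.2) gives $R^*\le s^\rho$, with equality on $[0,s_1]$. On $(0,s_2)$ the function $\varphi-g_-$ is first positive and then negative. It vanishes on $[s_2,\rho^{-1/\rho}]$ and is positive afterwards. Hence $R^*\ge-s^\rho$, with equality on $[s_2,\rho^{-1/\rho}]$. The function $\varphi$ increases only on the first contact interval and decreases only on the second. So $\int R^*d\varphi=\int s^\rho|d\varphi|$, which proves (7.1).

In the last two cases $\lambda$ is the unique root of a strictly monotone, jointly continuous equation, and is therefore continuous in $\rho$. The regularity assertions follow from the explicit formulas. $\square$

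**Lemma 7.3.** *The following hold uniformly for $(\rho,A)$ in a compact subset of $(0,\infty)^2$.*

(a) *If $F\in\mathcal C(\rho,A)$, there is $R\in\mathcal R$ such that $|R_F(u)-AR(u)|\le Cu^{2\rho}$ for $u\le u_0$. The constants $C$ and $u_0>0$ do not depend on $F$.*

(b) *Fix $\vartheta\in(0,1)$. If $R_F(u)=\vartheta A\delta^\rho R^*(u/\delta)$ on $(0,1]$ and $\delta$ is small enough, then (5.3) defines a member of $\mathcal C(\rho,A)$.*

*Proof.* With $u=1-F(x)$ and $p=p(x)$, definition (5.3) reads $R_F(u)=\log(u/p)$. Also $\alpha_F(x)/\gamma=1-uR_F'(u)$. This settles both parts for $\mathcal V$; in (a) we extend $R_F/A$ by a constant beyond $u=1$.

(a) Consider $\mathcal S$. Letting $x\downarrow x_0$ in the defining bound shows that $p(x_0+)\ge p_0$, for a constant $p_0>0$ which we may choose with $Ap_0^\rho\le1/2$. Where $p=p_0$ we have $u\ge p_0/2$. By monotonicity, $u<p_0/2$ therefore implies $p<p_0$, and so $u/p\in[1/2,3/2]$. It follows that $|R_F(u)|\le Au^\rho+O(u^{2\rho})$. Truncate $R_F/A$ at $\pm u^\rho$ to obtain $R$.

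For $\mathcal H$, we have $u=p+A\int_0^p\zeta(s)\,ds$ with $|\zeta(s)|\le s^\rho$, where $\zeta$ is extended by zero. So the bound defining $\mathcal S$ holds, and $u-p=O(u^{1+\rho})$. Hence
$$R_F(u)=\frac Au\int_0^u\zeta+O(u^{2\rho}).$$
Take $R(u)=u^{-1}\int_0^u\zeta$.

(b) By Lemma 7.2,
$$|R_F(u)|+|uR_F'(u)|\le C\min\{u^\rho,\delta^\rho\log(1/\delta)\}.$$
So (5.3) defines a d.f. in $\mathcal F$ for small $\delta$. Uniformly in $u$, as $\delta\to0$, we have $p/u\to1$ and
$$\frac up-1=R_F+o(u^\rho),\qquad\frac{f_F}{|p'|}-1=\frac{e^{R_F}}{1-uR_F'}-1=(uR_F)'+o(u^\rho).$$
For $\mathcal S$ we have $|R_F|\le\vartheta Au^\rho$, and for $\mathcal H$ we have $|(uR_F)'|\le\vartheta Au^\rho$. Since $\vartheta<1$, the required bounds follow. $\square$
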